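# Massart's inequality for independent observations with different distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compare Kolmogorov–Smirnov distances for samples of independent observations whose laws may differ but have a given average. Averaging the laws within blocks is shown to increase every tail probability beyond an explicit level, so in that range the i.i.d. sample is least favourable. As a consequence, the Dvoretzky–Kiefer–Wolfowitz inequality holds with Massart's optimal constant, without Bretagnolle's extra factor $e$, for every sample size and every confidence level of at least 90%. Above an absolute sample size the two-sided inequality holds at all levels. In the one-sided inequality a restriction on the level is necessary. The main tool is a discrete counterpart of a consequence of Ehrhard's inequality.

*Keywords:* Dvoretzky–Kiefer–Wolfowitz inequality; Ehrhard's inequality; Lorentzian polynomials; majorization; stratified sampling

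## 1. Introduction

Independent observations often fail to share a distribution. They may come from different strata of a population, or be $p$-values of different discrete tests. Their empirical distribution function $\widehat F_n$ then estimates the average $\bar F$ of the individual distribution functions, and one would like a confidence band that is valid for a finite sample.

For i.i.d. data such a band comes from the inequality of Dvoretzky, Kiefer and Wolfowitz [7], with the optimal constant found by Massart [13]:
$$
\mathbb P\Bigl(\sqrt n\,\sup_x|\widehat F_n(x)-\bar F(x)|>\lambda\Bigr)\le 2e^{-2\lambda^2}. \tag{1.1}
$$
Massart also proved the one-sided bound $e^{-2\lambda^2}$ when this quantity is at most $1/2$, and Reeve [15] removed that restriction.

For different laws the basic result is due to Bretagnolle [6]; see [16], Chapter 25. It compares expectations of convex functions of the deviation with their i.i.d. values, and the passage to tail probabilities costs a factor $e$. The best bound we know of is that of Périer, Blanchard, Döhler, Durand and Roquain [14], Proposition 5.1. It equals $e\cdot e^{-2\lambda^2}$ for one side, and so gives $2e\cdot e^{-2\lambda^2}$ in (1.1). For a 95% band of given width, the extra factor calls for 27% more observations. To our knowledge it has remained open whether this factor is needed.

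At a single point $x$ nothing is lost. Hoeffding [11] proved that, away from the mean, the number of successes in independent trials has smaller tails than the binomial variable with the same mean. Gleser [9] refined this to a monotonicity under majorization. For fixed $\lambda$ nothing is lost in the limit $n\to\infty$ either, by Anderson's inequality [2]. Neither fact controls the supremum in a finite sample.

Our starting point is the method of Goldstein, Rinott and Scarsini [10]. They view the merging of strata as the action of a block diagonal doubly stochastic matrix on the laws of the observations. They then order sample maxima by the Schur concavity of a product. We apply the same block averaging to the event that all the order statistics lie in a band. The product is replaced by a quadratic form, whose sign is no longer evident. We determine the sign whenever the band holds, with two observations to spare, with probability greater than one half.

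It follows that Kolmogorov–Smirnov tail probabilities increase under block averaging beyond an explicit level. From this we obtain (1.1) for arbitrary independent observations, for every $n$, whenever its right-hand side is at most $0.1$. The one-sided bound $e^{-2\lambda^2}$ holds in the same range, and an example shows that it cannot hold for all $\lambda$. We also obtain (1.1) for all $\lambda$ once $n$ exceeds an absolute constant, which we do not compute. We do not settle (1.1) for the finitely many remaining $n$ at confidence levels below 90%.

Section 2 sets up notation and recalls the i.i.d. results. Section 3 proves the averaging inequality. Section 4 applies it to the Kolmogorov–Smirnov distance and to stratified sampling, and Section 5 derives Massart's bound. The Appendix proves two essentially known lemmas in the form used here.

## 2. Notation and preliminaries

A *system* of size $n$ is a sequence $\mathbf P=(P_1,\dots,P_n)$ of laws on $\mathbb R$, with distribution functions $F_1,\dots,F_n$. Under $\mathbb P_{\mathbf P}$ the variables $X_1,\dots,X_n$ are independent with these laws. Put
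$$
N(x)=\#\{i:X_i\le x\},\qquad \Lambda(x)=\sum_{i=1}^nF_i(x)=n\bar F(x),
$$
$$
D^+=\sup_x\bigl(N(x)-\Lambda(x)\bigr),\qquad D^-=\sup_x\bigl(\Lambda(x)-N(x)\bigr),\qquad D=\max(D^+,D^-).
$$
These distances are not normalized, so the event in (1.1) is $\{D>\lambda\sqrt n\}$. Changing the signs of the observations exchanges $D^+$ and $D^-$. Hence every result for $D^+$ also holds for $D^-$.

By right continuity the suprema may be taken over the rationals. Thus $\{D^+>c\}$ and $\{D>c\}$ are increasing limits of the corresponding events for finite grids of points $x$.

Given a partition $\mathcal C$ of $\{1,\dots,n\}$, let $\mathbf P^{\mathcal C}$ be the system in which $P_i$, for $i\in C\in\mathcal C$, is replaced by $|C|^{-1}\sum_{j\in C}P_j$. This leaves $\Lambda$ unchanged. The partition with one block gives an i.i.d. sample from $\bar F$. Replacing just two laws by their mean is called a *pair averaging*.

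**Lemma 2.1.** *Fix a finite Borel partition of $\mathbb R$ into cells. There is a sequence of pair averagings, starting from $\mathbf P$, along which the cell probabilities converge to those of $\mathbf P^{\mathcal C}$.*

*Proof.* Let $p_i$ be the vector of cell probabilities of the $i$th law. At each step average two vectors of the same block whose Euclidean distance is largest. This preserves block sums and lowers $\sum_k\|p_k\|^2$ by $\|p_i-p_j\|^2/2$. So the largest distance within a block tends to zero. ∎

We will use the randomized probability transform. Let $V_1,\dots,V_n$ be uniform on $[0,1]$, independent of each other and of the sample, and set
$$
U_i=\bar F(X_i-)+V_i\bigl(\bar F(X_i)-\bar F(X_i-)\bigr).
$$
The $U_i$ are independent, their average law is uniform, and $X_i=\bar F^{-1}(U_i)$ almost surely. Therefore $N(x)=\#\{i:U_i\le\bar F(x)\}$, and passing from the $X_i$ to the $U_i$ can only increase $D^+$, $D^-$ and $D$.

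Let $G_n(c)$ be the probability of $\{D^+>c\}$ for $n$ i.i.d. uniform variables. By the preceding paragraph it bounds this probability for every i.i.d. sample. The formula of Smirnov and of Birnbaum and Tingey [3] states that, for $c>0$,
$$
G_n(c)=\frac cn\sum_{c<k\le n}\binom nk p_k^{\,k}(1-p_k)^{n-k-1},\qquad p_k=\frac{k-c}{n}. \tag{2.1}
$$
Massart's theorem [13] states that
$$
G_n(c)\le e^{-2c^2/n}\qquad\text{for } c\ge\sqrt{(n\log2)/2}, \tag{2.2}
$$
and so in particular for $c\ge0.59\sqrt n$.

We write $\Phi$ for the standard normal distribution function and $B$ for a Brownian bridge. Recall that, for $\lambda>0$,
$$
\mathbb P(\sup B>\lambda)=e^{-2\lambda^2},\qquad
\mathbb P(\sup|B|>\lambda)=2\sum_{j\ge1}(-1)^{j-1}e^{-2j^2\lambda^2}<2e^{-2\lambda^2}. \tag{2.3}
$$
Finally, let $I(a)=\int_a^\infty e^{-2y^2}\,dy=\sqrt{\pi/2}\,(1-\Phi(2a))$. Then
$$
I(0.6)<0.1443,\quad I(0.66)<0.1171,\quad I(0.76)<0.0806,\quad I(0.85)<0.0559. \tag{2.4}
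$$

## 3. The averaging inequality

In this section $n\ge3$ and the observations take values in a finite set $E$ with $q\ge2$ elements. Laws on $E$ are identified with probability vectors.

Let $\mathcal S$ be a *laminar* family of subsets of $E$, meaning that any two members are nested or disjoint. The initial segments of an ordered set are the main example. For $S\in\mathcal S$, let $K_S\subset\mathbb R$ be a non-empty closed interval, and let $N_{\mathbf x}(S)$ count the coordinates of $\mathbf x$ that lie in $S$. Define
$$
A=\{\mathbf x\in E^n: N_{\mathbf x}(S)\in K_S\text{ for all }S\in\mathcal S\},
$$
$$
A^\circ=\{\mathbf z\in E^{n-2}:(x,y,\mathbf z)\in A\text{ for all }x,y\in E\}.
$$

**Theorem 3.1.** *Let $P_1,\dots,P_n$ be laws on $E$ and let $Q=(P_1+P_2)/2$. If $(P_3\otimes\dots\otimes P_n)(A^\circ)>1/2$, then*
$$
(P_1\otimes P_2\otimes P_3\otimes\dots\otimes P_n)(A)\ \ge\ (Q\otimes Q\otimes P_3\otimes\dots\otimes P_n)(A).
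$$

Some hypothesis is needed. For the event that no observation falls in a given set, which is the one used for the sample maximum in [10], the inequality is reversed. The threshold $1/2$ has a Gaussian origin. By Ehrhard's inequality [8], adding independent centred Gaussian noise to a Gaussian vector cannot raise the probability of a convex set when that probability exceeds $1/2$.

We prepare the proof with three lemmas. Let $w:E^n\to(0,\infty)$ be symmetric, and let
$$
W(v_1,\dots,v_n)=\sum_{\mathbf x\in E^n}w(\mathbf x)\prod_{i=1}^nv_i(x_i),\qquad v_i\in\mathbb R^E .
$$
This form is symmetric and multilinear. For a list $\mathbf R=(P_3,\dots,P_n)$ of laws, put
$$
T_{\mathbf R}(u,v)=W(u,v,P_3,\dots,P_n).
$$
We identify this bilinear form with its matrix. We write $T_{\mathbf z}$ when $\mathbf R$ consists of the point masses at the coordinates of $\mathbf z\in E^{n-2}$.

Call a symmetric $q\times q$ matrix *hyperbolic* if it has positive entries, one positive eigenvalue and $q-1$ negative eigenvalues. By Sylvester's law of inertia, if $T$ is hyperbolic and $T(u,u)>0$, then
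$$
T\text{ is negative definite on }\{v:T(u,v)=0\}. \tag{3.1}
$$
In particular, $u$ may be any probability vector.

The first lemma is the continuity argument of Alexandrov [1], now part of the theory of Lorentzian polynomials of Brändén and Huh [5]. Levin and Learned-Miller [12] showed that this theory applies to multinomial probabilities of bands, and deduced their log-concavity.

**Lemma 3.2.** *If $T_{\mathbf z}$ is hyperbolic for all $\mathbf z\in E^{n-2}$, then $T_{\mathbf R}$ is hyperbolic for all $\mathbf R$.*

*Proof.* We replace point masses by general laws one entry at a time. Fix all entries of $\mathbf R$ but one, and write $T_P$ for the form when that entry is $P$. Assume that $T_{\delta_x}$ is hyperbolic for every $x\in E$.

Suppose that $T_Pv=0$ with $v\ne0$. By the symmetry of $W$,
$$
T_{\delta_x}(P,v)=T_P(\delta_x,v)=0,
$$
so (3.1) gives $T_{\delta_x}(v,v)<0$ for every $x$. Averaging over $x$ with weights $P(x)$ gives $T_P(v,v)<0$, a contradiction. Hence $T_P$ is invertible throughout the simplex, and its signature is constant there. Its entries are positive. ∎

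Under the hypothesis of Lemma 3.2 we may define
$$
g(\mathbf R)=\mathbf 1^{\mathsf T}T_{\mathbf R}^{-1}\mathbf 1,
$$
where $\mathbf 1$ is the vector of ones. Applying (3.1) to $u=T_{\mathbf R}^{-1}\mathbf 1$ shows that
$$
g(\mathbf R)>0\quad\Longrightarrow\quad T_{\mathbf R}(\Delta,\Delta)\le0\ \text{ whenever }\mathbf 1^{\mathsf T}\Delta=0. \tag{3.2}
$$
We therefore look for a lower bound on $g$.

**Lemma 3.3.** *Assume the hypothesis of Lemma 3.2. Let one entry of $\mathbf R$ move along a segment $P_s=P+s\Delta$ of laws, the other entries being fixed. Write $T_s$ and $g(s)$ for the resulting form and value of $g$, and let $\theta(s)=T_s(P_s,P_s)$. Then*
$$
g''\le0\qquad\text{and}\qquad 2(g')^2\le-g''\Bigl(\frac1\theta-g\Bigr). \tag{3.3}
$$

*Proof.* The matrix $T=T_s$ is affine in $s$. Its derivative $\dot T$ is obtained by putting $\Delta$ in the moving entry, so the symmetry of $W$ gives $\dot T(v,P_s)=T(v,\Delta)$ for every $v$.

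Let $v=T^{-1}\mathbf 1$ and $y=T^{-1}\dot Tv$. Differentiating the inverse, we find
$$
g'=-T(y,v),\qquad g''=2T(y,y).
$$
Moreover,
$$
T(y,P_s)=\dot T(v,P_s)=T(v,\Delta)=\mathbf 1^{\mathsf T}\Delta=0.
$$
Since $T(v,P_s)=1$, the vector $v_0=v-P_s/\theta$ satisfies
$$
T(v_0,P_s)=0,\qquad T(v_0,v_0)=g-1/\theta,\qquad T(y,v_0)=-g'.
$$
By (3.1), $-T$ is an inner product on a subspace containing $y$ and $v_0$. This gives $g''\le0$. The second assertion is the Cauchy–Schwarz inequality for $y$ and $v_0$. ∎

Equality in (3.3) has an explicit solution. Let
$$
L(u)=u\Phi(u)+\Phi'(u)=\int_{-\infty}^u\Phi(t)\,dt,
$$
and define $b$ on $(0,1)$ by
$$
b(\Phi(u))=\frac{u}{L(u)}.
$$
With $t=\Phi(u)$, direct calculation gives
$$
b'(t)=\frac1{L(u)^2},\qquad b''(t)=-\frac{2\Phi(u)}{L(u)^3\Phi'(u)},\qquad \frac1t-b(t)=\frac{\Phi'(u)}{\Phi(u)L(u)}>0 .
$$
Thus $b$ is a smooth increasing bijection from $(0,1)$ onto $(-\infty,1)$, with smooth inverse, and
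$$
2b'(t)^2=-b''(t)\Bigl(\frac1t-b(t)\Bigr). \tag{3.4}
$$
Set $b(0)=-\infty$. The next lemma is a maximum principle, in the spirit of Borell's proof of Ehrhard's inequality [4].

**Lemma 3.4.** *Assume the hypothesis of Lemma 3.2. Let $f:E^{n-2}\to[0,1)$ satisfy*
$$
f(\mathbf z)\le\min_{x,y\in E}w(x,y,\mathbf z)\qquad\text{and}\qquad g(\mathbf z)\ge b(f(\mathbf z))
$$
*for every $\mathbf z$. Let $f(\mathbf R)$ be the expectation of $f$ under $P_3\otimes\dots\otimes P_n$. Then $g(\mathbf R)\ge b(f(\mathbf R))$ for every $\mathbf R$.*

*Proof.* Define the continuous positive function $\psi=b^{-1}(\min(g,1))$, where $b^{-1}(1)=1$. We must show that $\psi\ge f$. This holds at point masses. It therefore suffices to show that, if it holds at both ends of a segment as in Lemma 3.3, then it holds along the segment.

Along the segment $f$ is affine. Also $f\le\theta$, because every entry of $T_{\mathbf R}$ is at least $f(\mathbf R)$.

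Suppose that $\psi<f$ somewhere, and take a maximal open interval on which this is so. At its endpoints $\psi=f$. Inside it $\psi<1$, so $g=b(\psi)$ and $\psi$ is smooth. Since $\psi<\theta$ and $-g''\ge0$, relations (3.4) and (3.3) give
$$
-b''(\psi)(\psi')^2\Bigl(\frac1\psi-g\Bigr)=2(g')^2\le-g''\Bigl(\frac1\theta-g\Bigr)\le-g''\Bigl(\frac1\psi-g\Bigr).
$$
The factor $1/\psi-g=1/\psi-b(\psi)$ is positive, so $g''\le b''(\psi)(\psi')^2$. But $g''=b''(\psi)(\psi')^2+b'(\psi)\psi''$, and hence $\psi''\le0$.

Thus $\psi-f$ is concave on the interval and vanishes at its endpoints. It cannot be negative inside, which is a contradiction. ∎

*Proof of Theorem 3.1.* Let $d_S(k)$ be the distance from $k$ to $K_S$, a convex function of $k$. Let $\kappa(\mathbf x)$ be the number of pairs $i<j$ with $x_i=x_j$. For $0<\varepsilon<1$ take
$$
w(\mathbf x)=(1-\varepsilon)^{\kappa(\mathbf x)}\prod_{S\in\mathcal S}\varepsilon^{\,d_S(N_{\mathbf x}(S))}.
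$$
This weight is positive and symmetric, and tends to the indicator of $A$ as $\varepsilon\to0$.

We first check that each $T_{\mathbf z}$ is hyperbolic. With $k=N_{\mathbf z}(S)$, put
$$
\rho_S=\varepsilon^{\,d_S(k+2)-2d_S(k+1)+d_S(k)}\in(0,1].
$$
Then $w(x,y,\mathbf z)=r_xr_yM(x,y)$ for some positive numbers $r_x$, where
$$
M(x,y)=(1-\varepsilon1_{\{x=y\}})\prod_{S\ni x,y}\rho_S .
$$
The members of $\mathcal S$ that contain both $x$ and $y$ form a chain. Telescoping along this chain, with $\gamma_S=(1-\rho_S)\prod_{S'\supsetneq S}\rho_{S'}\ge0$, gives
$$
M(x,y)=1-\sum_{S\in\mathcal S}\gamma_S1_S(x)1_S(y)-\varepsilon1_{\{x=y\}}\prod_{S\ni x}\rho_S .
$$
So $M$ is negative definite on the hyperplane $\mathbf 1^{\mathsf T}v=0$. Since its entries are positive, it is hyperbolic. So is $T_{\mathbf z}$, which is congruent to $M$ through a positive diagonal matrix.

Next let $\mathbf z\in A^\circ$, and put $a_x=(1-\varepsilon)^{-N_{\mathbf z}(\{x\})}$. All the distances $d_S$ vanish, so
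$$
w(x,y,\mathbf z)=(1-\varepsilon)^{\kappa(\mathbf z)}a_x^{-1}a_y^{-1}(1-\varepsilon1_{\{x=y\}}).
$$
The matrix with entries $1-\varepsilon1_{\{x=y\}}$ has eigenvalue $q-\varepsilon$ on $\mathbf 1$ and eigenvalue $-\varepsilon$ on the orthogonal complement. Writing $\bar a$ for the mean of the $a_x$, we get
$$
g(\mathbf z)=(1-\varepsilon)^{-\kappa(\mathbf z)}\Bigl(\frac{q\bar a^2}{q-\varepsilon}-\frac{\|a-\bar a\mathbf 1\|^2}{\varepsilon}\Bigr).
$$
Since $a_x=1+O(\varepsilon)$, both $g(\mathbf z)$ and $w(x,y,\mathbf z)$ tend to $1$ as $\varepsilon\to0$.

Choose $\tau<1$ with $\tau\,(P_3\otimes\dots\otimes P_n)(A^\circ)>1/2$, and let $f=\tau1_{A^\circ}$. As $b(\tau)<1$, the hypotheses of Lemma 3.4 hold for all small $\varepsilon$. Hence
$$
g(\mathbf R)\ge b(f(\mathbf R))>b(1/2)=0.
$$
Now (3.2), with $\Delta=(P_1-P_2)/2$, yields
$$
T_{\mathbf R}(P_1,P_2)-T_{\mathbf R}(Q,Q)=-T_{\mathbf R}(\Delta,\Delta)\ge0 .
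$$
Letting $\varepsilon\to0$ proves the theorem. ∎

## 4. The Kolmogorov–Smirnov distance

We return to laws on the real line. The following result extends the tail comparisons of Hoeffding and Gleser from a single point to the supremum.

**Theorem 4.1.** *Let $\mathbf P$ be a system of size $n\ge3$, and let $\mathcal C$ be a partition of $\{1,\dots,n\}$.*

(a) *If $c\ge0.89\sqrt n+2$, then $\mathbb P_{\mathbf P}(D^+>c)\le\mathbb P_{\mathbf P^{\mathcal C}}(D^+>c)$.*

(b) *If $c\ge1.08\sqrt n+2$, then $\mathbb P_{\mathbf P}(D>c)\le\mathbb P_{\mathbf P^{\mathcal C}}(D>c)$.*

(c) *Let $\lambda_1$ exceed the median of $\sup B$. There is $n_1$, depending only on $\lambda_1$, such that the conclusion of* (a) *holds whenever $n\ge n_1$ and $c\ge\lambda_1\sqrt n$. The same is true of* (b), *with $\sup|B|$ in place of $\sup B$.*

Taking one block shows that, in these ranges, the exact Kolmogorov–Smirnov critical values remain valid for arbitrary independent observations. A lower bound on $c$ cannot be omitted.

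**Example 4.2.** Let $X_i$ be uniform on $((i-1)/n,i/n)$. Then $D^+=\max_i(i-nX_i)$ is the maximum of $n$ independent uniform variables, so
$$
\mathbb P(D^+>c)=1-c^n,\qquad 0<c<1.
$$
For every $n\ge3$ this exceeds $e^{-2c^2/n}$ when $c$ is small. For $n=3$ and $c=1/2$,
$$
\mathbb P(D^+>c)=\tfrac78>e^{-1/6}>\tfrac{167}{216}=G_3(c).
$$
Thus there is no stochastic order between the two samples. Also, Reeve's unrestricted one-sided inequality does not extend to different laws.

Three lemmas are used to prove Theorem 4.1. The first translates Theorem 3.1 to the present setting.

**Lemma 4.3.** *Let $n\ge3$. Suppose that $\mathbb P(D>c-2)<1/2$ for every system of size $n-2$. Then*
$$
\mathbb P_{\mathbf P}(D>c)\le\mathbb P_{\mathbf P^{\mathcal C}}(D>c)
$$
*for every system $\mathbf P$ of size $n$ and every $\mathcal C$. The same implication holds with $D^+$ throughout.*

*Proof.* Fix a finite grid, and let $A$ be the event that $|N(x)-\Lambda(x)|\le c$ at all grid points. This event has the form studied in Section 3. Here $E$ is the set of cells of the grid, and $\mathcal S$ consists of initial segments.

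Delete any two observations, and let $N'$ and $\Lambda'$ refer to the remaining $n-2$. Whatever the values of the deleted observations, both $N-N'$ and $\Lambda-\Lambda'$ lie in $[0,2]$. So $A^\circ$ occurs whenever $\sup_x|N'(x)-\Lambda'(x)|\le c-2$, and it has probability greater than $1/2$.

By Theorem 3.1, no pair averaging increases the probability of $A$. This applies at every step of the sequence in Lemma 2.1, because $\Lambda$, and hence $A$, does not change. Therefore $\mathbb P_{\mathbf P}(A)\ge\mathbb P_{\mathbf P^{\mathcal C}}(A)$. Now let the grid increase to the rationals.

For $D^+$, impose only the upper constraints. ∎

The next lemma is Bretagnolle's comparison [6], in an integer-valued form. The one after it combines weak convergence of empirical processes (see [16]) with the inequalities of Anderson and Ehrhard. Both are proved in the Appendix.

**Lemma 4.4.** *For every system of size $m$ and every $c>0$,*
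$$
\sum_{j\ge0}\mathbb P(D^+>c+j)\le H_m(c):=\sum_{j\ge0}G_m(c+j). \tag{4.1}
$$

**Lemma 4.5.** *Consider any sequence of systems of sizes $n_k\to\infty$, and let $\lambda_k\to\lambda>0$. Then*
$$
\limsup_k\mathbb P(D>\lambda_k\sqrt{n_k})\le\mathbb P(\sup|B|>\lambda).
$$
*If $\mathbb P(\sup B>\lambda)<1/2$, then also $\limsup_k\mathbb P(D^+>\lambda_k\sqrt{n_k})<1/2$.*

*Proof of Theorem 4.1.* Consider a system of size $m=n-2$, and let $a\ge0.59$. Integrate (4.1) over $c\in[a\sqrt m,a\sqrt m+1]$ and use (2.2). This gives
$$
\mathbb E(D^+-a\sqrt m)_+\le\sqrt m\,I(a).
$$
By Markov's inequality,
$$
\mathbb P(D^\pm>x\sqrt m)\le\frac{I(a)}{x-a},\qquad x>a.
$$
By (2.4), the right-hand side is less than $1/2$ for $(a,x)=(0.6,0.89)$, and less than $1/4$ for $(a,x)=(0.85,1.08)$. Parts (a) and (b) follow from Lemma 4.3, using a union bound for (b).

For (c), Lemma 4.5 shows that for all large $n$ every system of size $n-2$ satisfies $\mathbb P(D^+>\lambda_1\sqrt n-2)<1/2$. In the two-sided case it gives the same statement for $D$. Apply Lemma 4.3 again. ∎

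Theorem 4.1 also applies to the sampling schemes of [10]. Let $U$ be a random element and $h$ a measurable real function. Split the range of $U$ into strata of probabilities $k_i/n$. Draw $k_i$ points from the conditional law on the $i$th stratum, all independently. Estimate the distribution function of $h(U)$ by the empirical distribution function of the $n$ observed values of $h$.

**Corollary 4.6.** *If $n\ge3$ and $\eta\ge1.08/\sqrt n+2/n$, refining the stratification cannot increase the probability that the uniform error of this estimator exceeds $\eta$.*

*Proof.* By the law of total probability, the laws of the coarser scheme are block averages of those of the finer scheme. Apply Theorem 4.1(b). ∎

## 5. The Massart bound

Let $\lambda_0=\sqrt{(\log20)/2}=1.22387\ldots$, so that $2e^{-2\lambda_0^2}=0.1$.

**Theorem 5.1.** *Let $X_1,\dots,X_n$ be independent real random variables with arbitrary laws.*

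(a) *For every $n\ge1$ and every $\lambda\ge\lambda_0$,*
$$
\mathbb P(D^\pm>\lambda\sqrt n)\le e^{-2\lambda^2},\qquad \mathbb P(D>\lambda\sqrt n)\le2e^{-2\lambda^2}.
$$

(b) *There is an absolute constant $n_0$ such that, if $n\ge n_0$, the two-sided inequality holds for every $\lambda>0$.*

By (2.3), the constants $1$ and $2$ are already optimal for i.i.d. samples. Lemma 4.3 will cover $n\ge15$. For smaller samples we use Lemma 4.4 directly, through the following formula.

**Lemma 5.2.** *With $p_k=(k-c)/n$,*
$$
H_n(c)=\sum_{c<k\le n}\binom{n-1}{k-1}p_k^{\,k}(1-p_k)^{n-k}. \tag{5.1}
$$
*The function $R_n(c)=e^{2c^2/n}H_n(c)$ is non-increasing on $(0,\infty)$.*

*Proof.* In formula (2.1) for $G_n(c+j)$, write the summation index as $l=k+j$. Then $(l-c-j)/n=p_k$ and $c+j=l-np_k$. Summing over $j$ gives
$$
H_n(c)=\sum_{c<k\le n}\frac1{n(1-p_k)}\sum_{l=k}^n(l-np_k)\binom nlp_k^{\,l}(1-p_k)^{n-l}.
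$$
The inner sum telescopes to $k\binom nkp_k^{\,k}(1-p_k)^{n-k+1}$, which proves (5.1).

For $0<c<k$, the logarithmic derivative in $c$ of the $k$th term of (5.1) is
$$
-\frac{c}{np_k(1-p_k)}\le-\frac{4c}n,
$$
and the term tends to zero as $c\uparrow k$. So each term of $R_n$ is non-increasing. ∎

*Proof of Theorem 5.1.* In part (a) it is enough to treat $D^+$. Let $c\ge\lambda_0\sqrt n$. If $n=1$, then $D^+\le1<c$.

*The case $2\le n\le14$.* The table lists numbers $c_n<\lambda_0\sqrt n$ and the values of $R_n(c_n)$, computed from (5.1) and rounded up.

| $n$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 | 11 | 12 | 13 | 14 |
|---|---|---|---|---|---|---|---|---|---|---|---|---|---|
| $c_n$ | 1.7 | 2.1 | 2.4 | 2.7 | 2.9 | 3.2 | 3.4 | 3.6 | 3.8 | 4.0 | 4.2 | 4.4 | 4.5 |
| $R_n(c_n)$ | .41 | .52 | .61 | .66 | .73 | .76 | .80 | .84 | .87 | .90 | .92 | .95 | .99 |

All these values are below $1$. By Lemmas 4.4 and 5.2, $\mathbb P(D^+>c)\le H_n(c)\le e^{-2c^2/n}$.

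*The case $n\ge15$.* Put $m=n-2$ and $x=\lambda_0\sqrt n-2$. We claim that every system of size $m$ satisfies
$$
\mathbb P(D^+>x)<1/2. \tag{5.2}
$$
Given this, Lemma 4.3 with one block and (2.2) show that every system of size $n$ satisfies
$$
\mathbb P(D^+>c)\le G_n(c)\le e^{-2c^2/n}.
$$

To prove (5.2), let $z=(x+1/2)/\sqrt m$. The derivative of $(\lambda_0\sqrt n-\beta)/\sqrt{n-2}$ in $n$ has the sign of $\beta-2\lambda_0/\sqrt n$. Taking $\beta=3/2$ and $\beta=5/2$ shows that $z$ and $z-1/\sqrt m$ increase with $n$. Evaluating at $n=15$, $17$ and $18$, we find:

- $z>0.898$ and $z-1/\sqrt m>0.62$ for $n\ge15$;
- $z-1/\sqrt m<0.66$ for $15\le n\le17$;
- $z>0.923$ for $n\ge18$.

Let $r$ be the largest integer for which $a:=z-r/\sqrt m\ge0.59$. Then $r\ge1$ and $a<0.59+1/\sqrt m$. Put $y=a\sqrt m+1/2=x-r+1$.

The $r$ levels $y,\dots,y+r-1$ are at most $x$, and $t\mapsto e^{-2t^2/m}$ is convex for $t\ge\sqrt m/2$. So (4.1) and (2.2) give
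$$
r\,\mathbb P(D^+>x)\le\sum_{j\ge0}e^{-2(y+j)^2/m}\le\int_{y-1/2}^\infty e^{-2t^2/m}\,dt=\sqrt m\,I(a).
$$
Since $r=\sqrt m\,(z-a)$, it remains to show that
$$
a+2I(a)<z.
$$
The left-hand side is increasing for $a\ge0.59$, because its derivative is $1-2e^{-2a^2}$. We use (2.4) in three cases.

- If $n\le17$, then $a<0.66$, so $a+2I(a)<0.895<z$.
- If $n\ge18$ and $a\le0.76$, then $a+2I(a)<0.922<z$.
- If $a>0.76$, then $2I(a)<0.162<a-0.59<1/\sqrt m\le z-a$.

This proves (5.2), and with it part (a).

Suppose that (b) fails. Then there are systems of sizes $n_k\to\infty$ and numbers $\lambda_k$ such that
$$
\mathbb P(D>\lambda_k\sqrt{n_k})>2e^{-2\lambda_k^2}.
$$
The right-hand side must be less than $1$, so $\lambda_k>\sqrt{(\log2)/2}$. By (a), $\lambda_k<\lambda_0$. Along a subsequence, then, $\lambda_k\to\lambda>0$. Lemma 4.5 gives $2e^{-2\lambda^2}\le\mathbb P(\sup|B|>\lambda)$, contrary to (2.3). ∎

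## Appendix

*Proof of Lemma 4.4.* By monotone convergence it suffices to take the supremum defining $D^+$ over a finite grid $\Gamma$. The left-hand side of (4.1) is then $\mathbb E M$, where
$$
M=\max\Bigl(0,\ \max_{x\in\Gamma}\bigl(N(x)-\lfloor\Lambda(x)+c\rfloor\bigr)\Bigr).
$$
We show that a pair averaging cannot decrease $\mathbb E M$.

Condition on all observations except the two concerned, say $X_1$ and $X_2$, and let $N'$ count the others. Put
$$
a_x=N'(x)-\lfloor\Lambda(x)+c\rfloor,\qquad \mu=\max\Bigl(0,\max_{x\in\Gamma}a_x\Bigr).
$$
For $i=0,1$, let $S_i$ be the union, possibly empty, of the half-lines $(-\infty,x]$ with $x\in\Gamma$ and $a_x\ge\mu-i$. Let $K=S_1\setminus S_0$. Distinguishing whether two, one or none of $X_1,X_2$ lie in $S_0$, we obtain
$$
M=\mu+1_{S_0}(X_1)+1_{S_0}(X_2)+1_K(X_1)1_K(X_2).
$$
The conditional expectation is $\mu+P_1(S_0)+P_2(S_0)+P_1(K)P_2(K)$. Averaging preserves the linear terms and cannot decrease the product, as in [10].

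By Lemma 2.1, $\mathbb E M$ is at most its value for an i.i.d. sample from $\bar F$. That value is at most $H_m(c)$. ∎

*Proof of Lemma 4.5.* We drop the index $k$ and pass to a subsequence along which the upper limit in question is attained. By the transform in Section 2, we may assume that $\bar F(t)=t$ on $[0,1]$.

Let $Z_n$ be the linear interpolation of $(N(t)-nt)/\sqrt n$ between the points $j/n$. Since $N$ is monotone,
$$
D^\pm\le\sqrt n\,\sup(\pm Z_n)+1 .
$$
For two such points $s<t$, the variable $N(t)-N(s)$ is a sum of independent indicators with total mean $\nu=n(t-s)\ge1$. Its fourth central moment is at most $3\nu^2+\nu$. Hence
$$
\mathbb E\bigl(Z_n(t)-Z_n(s)\bigr)^4\le4(t-s)^2.
$$
By interpolation this holds for all $s,t$ with a larger absolute constant. So $(Z_n)$ is tight in $C[0,1]$.

The covariance function of $(N(t)-nt)/\sqrt n$ is
$$
s\wedge t-\frac1n\sum_iF_i(s)F_i(t)=(s\wedge t-st)-\frac1n\sum_i\bigl(F_i(s)-s\bigr)\bigl(F_i(t)-t\bigr). \tag{A.1}
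$$
These functions are uniformly Lipschitz, because the $F_i$ are non-decreasing with average $t$. They therefore converge along a further subsequence. By Lindeberg's theorem, $Z_n$ then converges in law to a continuous centred Gaussian process $Z$.

The last sum in (A.1) is positive semidefinite. So there is a centred Gaussian process $Y$, independent of $Z$, such that $Z+Y$ is a Brownian bridge. Its increments have variance at most $|t-s|$, and we may take it continuous.

Anderson's inequality [2] states that a translation cannot increase the centred Gaussian measure of a symmetric convex set. Apply it conditionally on $Y$, on finite grids, and pass to the limit. This gives
$$
\limsup\mathbb P(D>\lambda_k\sqrt{n_k})\le\mathbb P(\sup|Z|\ge\lambda)\le\mathbb P(\sup|B|\ge\lambda).
$$
The first assertion follows, since $\sup|B|$ has a continuous law.

For the second assertion, choose $\lambda'<\lambda$ with $\mathbb P(\sup B\le\lambda')>1/2$. For $y\in C[0,1]$ let
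$$
h(y)=\mathbb P\bigl(\sup(Z+y)\le\lambda'\bigr).
$$
Since $\mathbb E h(Y)>1/2$ and $Y$ is symmetric, some $y$ satisfies $h(y)+h(-y)>1$.

Ehrhard's inequality [8] states that, for a Gaussian measure $\gamma$ and convex sets $C_1,C_2$ of positive measure,
$$
2\Phi^{-1}\bigl(\gamma(\tfrac12C_1+\tfrac12C_2)\bigr)\ge\Phi^{-1}(\gamma(C_1))+\Phi^{-1}(\gamma(C_2)).
$$
Applying it on finite grids and passing to the limit, we get
$$
2\Phi^{-1}(h(0))\ge\Phi^{-1}(h(y))+\Phi^{-1}(h(-y))>0.
$$
Hence the upper limit is at most $\mathbb P(\sup Z\ge\lambda)\le1-h(0)<1/2$. ∎
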